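\documentclass[12pt,leqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Bifurcation values in five variables]{Bifurcation values of real polynomials in five variables are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm detects the bifurcation set of polynomial functions $\bR^5\to\bR$, nor that of polynomial maps $\bR^n\to\bR^p$ for any $n\ge p+4$. The reason is that the complement of any knotted $2$-sphere can be created at infinity, in a family of regular fibres with constant homology.
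\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A value $a\in\bR^p$ of a polynomial map $F:\bR^n\to\bR^p$ is \emph{typical} if $F$ is a C$^\infty$ trivial fibration over some neighbourhood of $a$. The other values form the bifurcation set $B(F)$. Since $F$ need not be proper, $B(F)$ may contain regular values. For instance $x+x^2y$ has no critical point, yet its zero fibre has three components while all the others have two.

The basic problem of the subject is to detect $B(F)$ exactly. When the fibres are curves, this was done by Tib\u ar and Zaharia \cite{TZ} and by Coste and de la Puente \cite{CP} for $p=1$, and by Joi\c ta and Tib\u ar \cite{JT} for any $p$. In general, the effective methods in the literature only produce sets containing $B(F)$. We show that this cannot be remedied, already for one polynomial in five variables.

\begin{theorem}\label{t:main}
Fix $p\ge1$ and $n\ge p+4$. There is no algorithm which, given a polynomial map $F:\bR^n\to\bR^p$ with integer coefficients such that $0$ is interior to $\im F\setminus\overline{F(\Sing F)}$, decides whether $0\in B(F)$.

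This remains true if ``{\rm C}$^\infty$ trivial fibration'' is replaced by ``{\rm C}$^0$ trivial fibration'' or by ``Serre fibration''. It also remains true if one is promised that the fibres near $0$ have isomorphic integral homology and that no component vanishes at infinity.
\end{theorem}

The proof rests on a phenomenon at infinity which homology does not see. By a \emph{$2$-knot} we mean a smooth $2$-sphere $K$ in the standard $S^4$. Its \emph{exterior} is the complement of an open tubular neighbourhood, and its \emph{group} is $\pi_1(S^4\setminus K)$. It is \emph{unknotted} if it bounds a smooth $3$-ball.

\begin{theorem}\label{t:knot}
From a triangulation of the exterior of a $2$-knot $K$ one can compute a polynomial $f:\bR^5\to\bR$ with integer coefficients, having $0$ as a regular value, whose fibres $X_t:=f^{-1}(t)$ have the following properties for $t$ close to $0$:
\begin{enumerate}
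\item[(a)] their integral homology does not depend on $t$, and no component vanishes at infinity as $t\to0$;
\item[(b)] for $t>0$, one component of $X_t$ is diffeomorphic to $S^4\setminus K$;
\item[(c)] if $K$ is unknotted, then $0\notin B(f)$;
\item[(d)] if the group of $K$ is not cyclic, then for $t>0$ the fibre $X_t$ is not homotopy equivalent to $X_0$, and so $0\in B(f)$.
\end{enumerate}
\end{theorem}

We compare these statements with earlier work in \S\ref{s:context}. Theorem \ref{t:knot} is proved in \S\ref{s:knot} and Theorem \ref{t:main} in \S\ref{s:unknot}.

\section{Curves versus four-dimensional fibres}\label{s:context}

\subsection{Exact criteria}
One says that a component \emph{vanishes at infinity} at $a$ if there are values $t_k\to a$ and components of the fibres over $t_k$ which leave every compact set.

\begin{theorem}[\cite{JT}]
Let $F:\bR^n\to\bR^{n-1}$ be a polynomial map, $n\ge3$, and let $a$ be interior to $\im F\setminus\overline{F(\Sing F)}$. Then $a$ is typical exactly when the Euler characteristic of the fibres is constant near $a$ and no component vanishes at infinity at $a$.
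\end{theorem}

In two variables there are exact algorithms \cite{CP}, \cite{DJT}. Two-dimensional fibres are studied by Ishikawa and Nguyen \cite{IN}. All the polynomials of Theorem \ref{t:knot} pass the above test, and also its refinement by homology groups.

\subsection{Regularity at infinity}
In any dimension one can enclose $B(F)$ in the set of values at which some regularity condition fails, and such sets can be estimated effectively, see \cite{KOS}, \cite{DTT} and their references. Theorem \ref{t:main} implies that no decidable condition of this kind is sharp (Corollary \ref{c:sharp}).

\subsection{Decision problems in dimension four}\label{ss:dec}
The homeomorphism problem for $4$-manifolds is unsolvable by Markov's theorem; see \cite{KLR} for recent refinements. Markov's manifolds have second homology, whereas a hard instance of the bifurcation problem must lose no homology at infinity. The classical acyclic examples occur in higher dimensions. They are Novikov's unrecognisable spheres of dimension $\ge5$ (see \cite{VKF}), and the unrecognisable $k$-knots, $k\ge3$, of Nabutovsky and Weinberger \cite{NW}; see also \cite{GGS}.

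We need the analogue of the last result for smooth $2$-knots, and we prove it in full as Proposition \ref{p:unknot}. We claim no priority for that auxiliary statement. In particular it may overlap with the recent preprint \cite{Un}, which we have not been able to study and do not use. Our main concern is the passage from knots to polynomials on $\bR^5$.

We use the following facts freely. Compact semialgebraic pairs can be triangulated effectively \cite{BPR}. Such triangulations are unique up to PL homeomorphism, and for smooth semialgebraic manifolds they give the PL structure of a smooth triangulation \cite{SY}, \cite{Sh}. Smooth compact $4$-manifolds which are PL homeomorphic are diffeomorphic \cite{Mu}, \cite{Ce}. If two finite complexes are PL homeomorphic, an exhaustive search will confirm it. Finally, homotopic embedded circles in a $4$-manifold are isotopic.

\section{Knotting at infinity}\label{s:knot}

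\subsection{Algebraic models of a knot}
Let $K$ be a $2$-knot with exterior $E$. Recall that $E$ has the homology of a circle.

\begin{definition}
A polynomial $h\in\bZ[u_1,\dots,u_4]$ is a \emph{model} of $K$ if $h(0)>0$, $h(u)\to+\infty$ as $|u|\to\infty$, and the following holds for small $\delta>0$: the set $\{h\le\delta\}$ is diffeomorphic to $E$, the set $\{h\le-\delta\}$ is diffeomorphic to $S^1\times B^3$, and the inclusion of the latter in the former is an isomorphism on $H_1$.
\end{definition}

\begin{proposition}\label{p:model}
Every $2$-knot has a model.
\end{proposition}

All the knotting must thus be concentrated in the single level $h=0$, with no change of homology. Morse singularities on one level cannot achieve this. We prove the proposition in \S\S\ref{ss:chambers}--\ref{ss:join}. We shall need Durfee's uniqueness of algebraic neighbourhoods \cite{Du}, in the following form.

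\begin{lemma}\label{l:durfee}
Let $\phi_0,\phi_1$ be continuous semialgebraic functions defined near a compact set $Z\subset\bR^4$. Suppose that both have zero set $Z$, are smooth outside $Z$, and have the same sign everywhere. Then, for small $\delta>0$, an ambient isotopy fixing $Z$ carries the levels $\phi_0=\pm\delta$ near $Z$ to the levels $\phi_1=\pm\delta$.
\end{lemma}

\begin{proof}
Along a semialgebraic arc leaving $Z$, both $|\phi_i|$ initially have positive derivative. By the curve selection lemma, their gradients are therefore nonzero and not opposite at the points outside $Z$ and close to it. Both functions increase along the sum of the normalised gradients, and we push one level to the other along this field.
\end{proof}

\subsection{Proof of Theorem \ref{t:knot}}
A model can be found by search. Enumerate the polynomials $h$ which are positive at $0$ and tend to $+\infty$. For each of them, choose $\delta$ below the moduli of the nonzero critical values, triangulate the pair of sublevel sets, and test the condition on $H_1$. Run the searches for the two PL homeomorphisms for all these $h$ in parallel. By Proposition \ref{p:model} the process stops. With the model $h$ so obtained, define
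\[ f(s,x):=s+|x|^2\,h(sx),\qquad (s,x)\in\bR\times\bR^4 .\]
Put $u=sx$ and $H(u)=|u|^2h(u)$. Where $s\ne0$ we may use the coordinates $(s,u)$. Then $f=s+H(u)/s^2$, and $X_t$ has the equation
\begin{equation}\label{eq:fibre} H(u)=s^2(t-s).\end{equation}
There is no critical point of $f$ with $s=0$, and at one with $s\neq0$ we have $f=3s/2$. So $0$ is a regular value.

For small $\delta$, the set $\{|H|\le\delta\}$ is the disjoint union of a ball $B_0$ around $0$, on which $h>0$, and of a neighbourhood $C$ of $\{h=0\}$. By Lemma \ref{l:durfee}, the cobordism $C$ is diffeomorphic to $\{|h|\le\delta\}$. By excision and duality, it has no homology relative to either of its two boundary components.

Choose $\tau>0$ such that $36\tau^3<\delta$ and $I=[-\tau,\tau]$ consists of regular values. In $X=f^{-1}(I)$ consider the closed sets
\[ \Omega_1=\{|s|\le3\tau,\ u\in C\},\qquad \Omega_2=\{s\le-R\},\]
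where $R$ is so large that $R^2(R-\tau)$ exceeds all critical values of $H$. Note that $s\ne0$ on $\Omega_1$.

The closure $Y$ of $X\setminus(\Omega_1\cup\Omega_2)$ is compact. Indeed, $s$ is bounded above by \eqref{eq:fibre}, since $H$ is bounded below. So $s$, $H(u)$ and $u$ are bounded on $Y$, and this bounds $x$ where $|s|\ge3\tau$. Elsewhere on $Y$ we have $u\in B_0$, and $|x|^2=(t-s)/h(u)$ is bounded.

On $\Omega_1\cup\Omega_2$ the levels of $s$ are compact, and by \eqref{eq:fibre} the map $(f,s)$ is a submersion except where $s=f$. In particular $Y\to I$ is a trivial bundle, by Ehresmann's theorem. The exceptional points lie in
\[ W=\Omega_1\cap\{f\ne0,\ 3/4\le s/f\le2\}.\]
For $t\ne0$ and $3/4\le s/t\le2$, the function $s^2(t-s)$ has nonzero derivative in $s$ and runs from $9t^3/64$ to $-4t^3$. So over each half of $I\setminus\{0\}$ the set $W$ is a trivial bundle with fibre diffeomorphic to $C$.

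\smallskip\noindent(a) We have seen that $X_t$ is obtained from $Y\cap X_t$ by attaching collars and, if $t\neq0$, one copy of $C$ inserted in one of these collars. Hence $Y\cap X_t\subset X_t$ is a homology equivalence. In particular each component of $X_t$ meets the compact set $Y$.

\smallskip\noindent(b) Let $0<t\le\tau$. The set $X_t\cap\{s>0,\ u\notin B_0\}$ is open and closed in $X_t$, because $H<\delta$ on it. Its part $s\ge3t/4$ projects diffeomorphically onto $\{H\le9t^3/64\}\setminus B_0\cong E$. The rest is an open collar.

\smallskip\noindent(c) If $K$ is unknotted, then $\{h\le\delta\}\cong S^1\times B^3$. The core of $\{h\le-\delta\}$ generates its fundamental group, so it is isotopic to the standard core. By the uniqueness of tubular neighbourhoods, $C$ is a product.

There is therefore a smooth function $\theta:W\to[3/4,2]$ which equals $s/f$ near the boundary and has no critical point on any fibre. Set $\tilde s=f\theta$ on $W$ and $\tilde s=s$ elsewhere. This is smooth, since $W$ is closed in $X$. On $\Omega_1\cup\Omega_2$ the map $(f,\tilde s)$ is a submersion and the levels of $\tilde s$ are compact. Lift $\partial/\partial t$ to a vector field on $X$ tangent to these levels. Each trajectory stays in $Y$ or in one level. So the flow exists over the whole of $I$ and trivialises $f$.

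\smallskip\noindent(d) By \eqref{eq:fibre}, $u$ maps $X_0$ homeomorphically onto $\{h\ne0\}$; the origin is the only point of $X_0$ with $s=0$. The part $\{h<0\}$ has fundamental group $\bZ$. The part $\{h>0\}$ has $H_1\cong H^2(E)=0$ by Alexander duality. The component found in (b) has $H_1=\bZ$ and a non-cyclic group, so it is homotopy equivalent to no component of $X_0$. \qed

\subsection{Cutting into chambers}\label{ss:chambers}
To prove Proposition \ref{p:model} we first cut $E$ into balls by algebraic hypersurfaces, in the spirit of the spines of Akbulut and King \cite{AK}. We then join balls of equal sign to one another.

Realise $E$ as a compact PL submanifold $P\subset\bR^4$. Choose a linear triangulation of $\bR^4$ with rational vertices in which $P$ is a full subcomplex, and in which a simple edge loop $\gamma\subset\partial P$ generates $H_1(P)$. Below, $v,v'$ denote vertices of $P$, and $\sigma$ denotes a simplex of $P$, viewed as a set of vertices and possibly empty. Let $\beta_v$ be the barycentric coordinate of $v$. Put $\beta=\sum_v\beta_v$ and $\eta=1/20$.

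Let $\sigma\sqcup\{v,v'\}$ be a simplex of $P$; if $\sigma=\emptyset$, assume that it is an edge of $\partial P$. We then declare $\sigma$ \emph{adjacent} to $\sigma\cup\{v,v'\}$, and $\sigma\cup\{v\}$ adjacent to $\sigma\cup\{v'\}$. Adjacency preserves the parity of $|\sigma|$, and each parity class is a connected graph. Indeed, removing pairs of vertices leads to a vertex or to an edge. The vertices of a triangle are adjacent to that triangle, its edges are adjacent to each other, and a boundary edge is adjacent to $\emptyset$.

Choose a spanning tree of the even graph. Choose a connected spanning subgraph of the odd graph whose only cycle is formed by the vertices of $\gamma$. Call the edges of these two subgraphs \emph{links}. To the links we assign distinct rational \emph{marked points}, each interior to a $4$-simplex of $\bR^4$. For a link arising from $(\sigma,v,v')$ we require that $\beta_v=\beta_{v'}=\eta$ at its marked point, that the coordinates of the vertices of $\sigma$ exceed $2\eta$, and that those of the other vertices of $P$ be less than $\eta/2$. For $\sigma=\emptyset$ this is possible because $P$ is full and the edge lies in $\partial P$.

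For $\sigma\ne\emptyset$ with barycentre $o_\sigma$, put
\[ \xi_\sigma=u-o_\sigma,\qquad Q_\sigma=\{\beta_v\ge\eta/2\text{ for all }v\in\sigma\}.\]
The set $Q_\sigma$ is compact and star-shaped about $o_\sigma$. Near it we have $\xi_\sigma\beta_v=\beta_v-\beta_v(o_\sigma)$ almost everywhere. Put also
\[ \xi_\emptyset=(\beta-1)\sum_{v\in P}\beta_v\,v+\beta\sum_{w\notin P}\beta_w\,w,\qquad Q_\emptyset=\{\beta\le1/2\}.\]
Then $\xi_\emptyset\beta_v=(\beta-1)\beta_v$. The trajectories of $\xi_\emptyset$ in $\{0<\beta<1\}$ are the segments which join $P$ to $\{\beta=0\}$ inside the simplices.

We now choose polynomials $h_v$ with rational coefficients such that:
\begin{enumerate}
\item[(i)] $|h_v-(\eta-\beta_v)|<\eta/2$ on a large ball, and $h_v>\eta/2$ outside it;
\item[(ii)] on $Q_\sigma\cap\{h_v=0\}$, the derivative $\xi_\sigma h_v$ is positive if $v\in\sigma$ or $\sigma=\emptyset$, and negative otherwise;
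\item[(iii)] $h_v$ and $h_{v'}$ vanish at each marked point arising from $(\sigma,v,v')$;
\item[(iv)] the hypersurfaces $\{h_v=0\}$ are regular and in general position.
\end{enumerate}
To obtain them, convolve $\eta-\beta_v$ with an even kernel of small support. The fields $\xi_\sigma$ and the above expressions for $\xi_\sigma\beta_v$ are continuous, and $\nabla\beta_v$ is bounded. So the derivative of the convolution along $\xi_\sigma$ is uniformly close to $-\xi_\sigma\beta_v$ on $Q_\sigma$. It therefore has the sign required in (ii) where $\eta/2\le\beta_v\le3\eta/2$. Next take a C$^1$-close rational polynomial on a large ball, and correct it by interpolation to get (iii). Let $\rho_0$ be the product of the squared distances to the marked points. Adding $\rho_0(|u|^2/R^2)^l$, for suitable $R$ and large $l$, gives (i). Adding small generic positive multiples of $\rho_0$ gives (iv), by Sard's theorem; at the marked points (iv) already holds.

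Put $g=\prod_vh_v$. By (i), the set $\{g\neq0\}$ is the disjoint union of the \emph{chambers}
\[ U_\sigma=\{h_v<0\text{ for }v\in\sigma,\ h_v>0\text{ for }v\notin\sigma\}.\]
The sign of $g$ on $U_\sigma$ is $(-1)^{|\sigma|}$, and $\overline U_\sigma\subset Q_\sigma$.

\begin{lemma}\label{l:cores}
For small $\delta_0>0$, the \emph{core} $U_\sigma\cap\{|g|\ge\delta_0\}$ is a smooth ball if $\sigma\ne\emptyset$. The closure of the complement of the core of $U_\emptyset$ is diffeomorphic to $E$, and is a deformation retract of $\{\beta>0\}$.
\end{lemma}

\begin{proof}
Let $\sigma\ne\emptyset$. Then $o_\sigma\in U_\sigma$, and by (ii) a ray from $o_\sigma$ which has left $U_\sigma$ does not return. Also by (ii), the sum $\xi_\sigma\log|g|=\sum_v\xi_\sigma h_v/h_v$ tends to $-\infty$ at the boundary of $U_\sigma$. So each ray meets the boundary of the core once, transversely.

In the same way, each segment of $\xi_\emptyset$ enters $U_\emptyset$ once and meets the boundary of its core once, transversely. Sliding along the segments gives the retraction. It also gives a semialgebraic homeomorphism from the closure of the complement of this core to $\{\beta\ge1/2\}$. The latter is a regular neighbourhood of $P$, hence PL homeomorphic to $P$.
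\end{proof}

\subsection{Joining the chambers}\label{ss:join}
Near a marked point $p$ take coordinates $(a,b,z)$, where $a=h_v$, $b=\pm h_{v'}$, and $z=(z_1,z_2)$ consists of rational affine functions vanishing at $p$. Choose the sign so that the two linked chambers occupy the quadrants $ab<0$. Put $r^2=a^2+b^2$ and $d^2=r^2+|z|^2$. We have $g=e\cdot ab$ with $e(p)\ne0$.

Let $k=\sum_v(g/h_v)^2$. Near $p$ this equals $e^2r^2$ plus a multiple of $a^2b^2$. Let $\rho$ be the product, over all marked points, of the quadratic Taylor polynomials of the functions $d^2$. It vanishes only at the marked points. Choose a rational polynomial $\ell$, positive near infinity, whose $1$-jet at each $p$ is the multiple of $a+b$ for which
\[ \psi:=\frac{k\ell}{\rho}=e(p)\Big((a+b)\frac{r^2}{d^2}+a^2\psi_1+b^2\psi_2\Big),\qquad \psi_i=O(1),\quad\nabla\psi_i=O(1/d).\]
We study $\phi=g+\e\psi$ for small rational $\e>0$. It extends continuously by $0$ to the marked points.

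\begin{lemma}\label{l:local}
The point $p$ has a neighbourhood $O_p$ such that, for all small $\e$:
\begin{enumerate}
\item[(1)] $\phi$ has exactly one critical point in $O_p\cap\{\phi\ne0\}$. There $\phi$ has the sign of the two linked chambers, and $-|\phi|$ has a Morse singularity of index $1$.
\item[(2)] A path in $O_p\cap\{\phi\ne0\}$ joins these two chambers, and $|g|$ is bounded below at its ends independently of $\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Dividing by $e(p)$, we may assume $e(p)=1$. Then
\[ \phi=ab+\e(a+b)r^2/d^2+\Theta,\qquad \Theta=(e-1)ab+\e(a^2\psi_1+b^2\psi_2).\]
On the line $a+b=-2\e$, $z=0$, this gives $\phi=-r^2/2+O(r^3+\e r^2)$, which proves (2).

Near $p$ we have $|\nabla g|\ge r/2$ and $\nabla\psi=O(r/d)$. So a critical point with $r\ne0$ has $d=O(\e)$. Divide the coordinates by $\e$ and the function by $\e^2$. We are then looking, in a fixed ball, at the sum of
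\[ \phi_0=ab+(a+b)r^2/d^2\]
and of an error term. The derivatives of the error are $O(\e r)$ in $a$ and $b$, and $O(\e r^2/d)$ in $z$. We compute
\[ \partial_z\phi_0=-\frac{2(a+b)r^2z}{d^4},\qquad \partial_a\phi_0=b+\frac{r^2}{d^2}+\frac{2a(a+b)|z|^2}{d^4},\]
and symmetrically for $\partial_b\phi_0$. At a critical point with $r\neq 0$, the first formula gives $|a+b|\,|z|/d^3=O(\e)$. The other two then give
\[ a+r^2/d^2=O(\e r),\qquad b+r^2/d^2=O(\e r).\]
Hence, as $\e\to0$, both $a/r$ and $b/r$ tend to $-1/\sqrt2$, and $d^2/r\to\sqrt2$. It follows that $|a+b|/d^2\to1$, so $|z|/d\to0$, and finally $r\to\sqrt2$. All these critical points thus converge to $(-1,-1,0)$. Near that point the error tends to $0$ in C$^2$, and $\phi_0=-1+(a+1)(b+1)+|z|^2+\cdots$. This proves (1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:model}]
Fix the neighbourhoods $O_p$, then a small $\delta_0$, then a small $\e$. We have $\nabla g=\sum_v(g/h_v)\nabla h_v$. By (iv), $|\nabla g|$ is therefore at least a positive multiple of $\sqrt k$ on the compact set $\{|g|\le2\delta_0\}$, which contains $\{|\phi|\le\delta_0\}$. On the same set, outside the $O_p$, we have $\nabla\psi=O(\sqrt k)$. Since $\phi=0$ wherever $k=0$, the only critical points with $0<|\phi|\le\delta_0$ are those of Lemma \ref{l:local}.

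The set $\{|\phi|\ge\delta_0\}$ is a small isotopic deformation of the union of the cores. By Morse theory, for small $\delta$ the set $\{\phi\le-\delta\}$ is obtained from the odd cores by attaching one $1$-handle for each odd link. The same holds for $\{\phi\ge\delta\}$ with the even cores and links. Both sets are connected, by Lemma \ref{l:local}(2).

The even links form a tree. So $\{\phi\ge\delta\}$ is obtained from the core of $U_\emptyset$ by boundary connected sums with balls, and is ambient isotopic to that core. By Lemma \ref{l:cores}, $\{\phi\le\delta\}$ is diffeomorphic to $E$, and its inclusion in $\{\beta>0\}$ is a homotopy equivalence.

There are as many odd links as odd cores, so $\{\phi\le-\delta\}\cong S^1\times B^3$. This set contains a loop running successively through the open stars of the vertices of $\gamma$. That loop is homotopic to $\gamma$ in $\{\beta>0\}$, so it generates $H_1(\{\phi\le\delta\})$.

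Finally, $h=\rho\phi=\rho g+\e k\ell$ is a rational polynomial tending to $+\infty$. By Lemma \ref{l:durfee} it has the properties just proved for $\phi$. It remains to translate the origin into $\{h>0\}$ and to clear denominators.
\end{proof}

\section{The unknotting condition}\label{s:unknot}

The notation of this section is independent of that of \S\ref{s:knot}. We write $a^b=b^{-1}ab$. Our aim is the following statement.

\begin{proposition}\label{p:unknot}
There is a computable sequence of triangulated exteriors of $2$-knots, each of which either is unknotted or has a non-cyclic group, such that no algorithm decides which case occurs.
\end{proposition}

We first show that certain towers of amalgams embed in $2$-knot groups. We then build a tower with unsolvable word problem. This second step adapts Higman's benign subgroups \cite{Hi} and Mihailova's fibre product \cite{Mih}.

\subsection{Equations over knot groups}

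\begin{lemma}\label{l:equation}
Let $K,K'$ be $2$-knots with groups $G,G'$, and let $\mu'\in G'$ be a meridian. Let $w\in G*G'$ lie in the normal closure of $G$. Then $\la G*G'\mid\mu'=w\ra$ is the group of a $2$-knot whose meridian is that of $K$.
\end{lemma}

\begin{proof}
Place the knots in disjoint balls and perform surgery on $K'$. We get a closed manifold $W\supset K$ with $\pi_1W=G'$ and $\pi_1(W\setminus K)=G*G'$. It contains a framed circle $\gamma$ representing $\mu'$, on which surgery gives back $S^4$. Choose an embedded circle $\gamma'\subset W\setminus K$ representing $\mu'w^{-1}$. In $W$ it is homotopic, hence isotopic, to $\gamma$. So surgery on $\gamma'$, with the transported framing, also gives the standard $S^4$. In this sphere $K$ has the required group.
\end{proof}

We use Zeeman's twist-spun knots \cite{Ze}. The $p$-twist-spun trefoil has meridian $z$ and group
\[ \la z,y\mid zyz=yzy,\ [z^p,y]=1\ra.\]
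For $p=3$ its commutator subgroup is the quaternion group. For odd $m$, the $2$-twist-spun $(2,m)$ torus knot has meridian $\mu$ and group $\la\mu,q\mid q^m=1,\ q^\mu=q^{-1}\ra$.

\subsection{Towers}
Let $V_1=\la z,y_1\ra$ and $V_2=\la z,y_2\ra$ be the twist-spun trefoil groups for $p=7$ and $p=11$. Then $V_i=P_i\rtimes\la z\ra$, where $P_i$ is the commutator subgroup. The longitude $\ell_i=(zy_iz)^2z^{-6}\in P_i$ commutes with $z$. It has infinite order, since $P_i$ is the group of the aspherical Brieskorn sphere $\Sigma(2,3,p)$ and $\ell_i$ is the class of an exceptional fibre \cite{Ze}, \cite{Mil}.

Let an involution $c$ act on $V_i$ by inverting $z$ and $y_i$. It inverts $\ell_i$. We get the groups $P_i\rtimes D$, where $D=\la z,c\ra$ is infinite dihedral. Put $D_n=\la z^n,c\ra$. Let $G_0$ be the amalgam of $P_1\rtimes D$ and $P_2\rtimes D$ along $\la\ell_1,D\ra=\la\ell_2,D\ra$, where the two copies of $D$ are identified and
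\[ \ell_2=z\ell_1.\]
Write $\lambda=\ell_1$. Fix an odd number $m\ge3$ prime to $77$, and put $N=2m$.

\begin{definition}
A \emph{tower} is a finite sequence of groups $G_0,G_1,\dots$ with
\[ G_{j+1}=\la G_j,q_j\mid q_j^m=1,\ q_j^{r_j}=q_j^{-1},\ q_j^{d_j}=q_j\ra,\]
subject to two conditions.
\begin{enumerate}
\item[(T1)] We have $r_0=z$ and $d_0=c$, and we write $x=q_0$. For $j\ge1$, the element $d_j$ is conjugate to $c$ in $G_j$. Moreover $r_j=z^{N^j}\xi_j$, where $\xi_j$ is the conjugate of a power of $x$ by a word in $\lambda,q_0,\dots,q_{j-1}$.
\item[(T2)] The subgroup $\la r_j,d_j\ra$ contains $c$, and has a character $\chi$ with values in $\{\pm1\}$ such that $\chi(r_j)=-1$ and $\chi(d_j)=\chi(c)=1$.
\end{enumerate}
We call $q=q_j$ a \emph{letter} of \emph{scale} $N^j$, and put $M_q=\la r_j,d_j\ra$ and $M_q^0=\ker\chi$.
\end{definition}

By (T2) we have $G_{j+1}=G_j*_{M_q}(\la q\ra\rtimes M_q)$, so $G_j\subset G_{j+1}$. Every letter commutes with $c$. By induction, $z^{N^j}$ commutes with $\lambda,q_0,\dots,q_{j-1}$, and
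\begin{equation}\label{eq:root} r_j^m=z^{mN^j}.\end{equation}
In particular $z^n\in M_q^0$ for every scale $n$ later than that of $q$.

\begin{proposition}\label{p:tower}
Each group of a tower embeds in the group of a $2$-knot.
\end{proposition}

\begin{proof}
Regard the $r_j$ as words, and put
\[ U_0=V_1*_{\la z\ra}V_2,\qquad U_{j+1}=\la U_j,q_j\mid q_j^m=1,\ q_j^{r_j}=q_j^{-1}\ra.\]
By Lemma \ref{l:equation} these are $2$-knot groups with meridian $z$. The induction giving \eqref{eq:root} is valid in them too. We claim that for a suitable word $w_j$,
\begin{equation}\label{eq:one} G_j=\la U_j,c\mid c^2=1,\ c^{w_j}=cz\ra.\end{equation}
Whatever $w_j$ is, these relations imply $(cz)^2=1$, so that $c$ inverts $z$.

For $j=0$, put $t_i=zy_iz\cdot z^{-3}$, so that $t_izt_i^{-1}=y_i$. Take $w_0=t_2z^3t_1^{-1}z^{-3}$. The relation becomes
\[ c^{t_2}=(cz^7)^{t_1z^{-3}}.\]
The left side inverts $z^{11}$ and the right side inverts $z^7$, so both invert $z$. It follows that $c$ inverts $y_2$ and $y_1$. Given this, one computes $c^{t_i}=c\ell_i$, and the relation reads $\ell_2=z\ell_1$. Thus \eqref{eq:one} holds for $j=0$.

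Assume it for $j$. Write $q=q_j$ and $d=d_j=c^v$, and take $w_{j+1}=vqv^{-1}w_j$. The relation becomes
\[ d^q=(cz)^{w_j^{-1}v}.\]
The element $h=z^{77mN^j}$ is central in $U_j$ and is inverted by $c$. Hence it is inverted by $d$ and by the right side, so it commutes with $d\,d^q=(q^d)^{-1}q$. By \eqref{eq:root} it is an odd power of $r_j$. So it inverts $q$, and therefore also $q^d$. We obtain $(q^d)^{-1}q=q^dq^{-1}$, that is, $(q^d)^2=q^2$. As $m$ is odd, $q^d=q$. The relation is thus equivalent to the pair of relations $q^d=q$ and $c^{w_j}=cz$. This proves \eqref{eq:one}.

Now let $c$ be the involution in the group $Q$ of the $3$-twist-spun trefoil. Apply Lemma \ref{l:equation} with $G=Q$, $G'=U_j$ and the equation $z=c\,c^{w_j}$. The resulting knot group is $Q*_{\la c\ra}G_j$.
\end{proof}

The next lemma supplies large subgroups with two generators.

\begin{lemma}\label{l:fold}
Let a tower end with $G_j$, $j\ge1$, and put $n=N^j$. Let $g_0,g_1,g_2$ be words in its letters. Let $M$ be generated by $D_n$ and by any selection among $x^{g_0}$, $P_1^{g_1}$, $P_2^{g_2}$. If $M$ has a character with $\chi(z^n)=-1$ and $\chi(c)=1$, then the tower can be extended by a letter $q$ with $M_q=M$ and $M_q^0=\ker\chi$.
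\end{lemma}

\begin{proof}
Choose multiples $a_1,a_2$ of $2mn$ such that $a_1\equiv1\pmod 7$, $a_1\equiv0\pmod{11}$ and $a_2\equiv1\pmod{11}$. Up to factors central in $V_i$, the group $\la z^{a_i},cy_i^{a_i}\ra$ contains $z$ and $z^{y_i}=zy_iz^{-1}$, which generate $V_i$. So it contains $P_i$, and then also $c$.

Put $v_i=(y_i^{a_i/2})^{g_i}\in z^{a_i/2}P_i^{g_i}$ if $P_i^{g_i}$ is selected, and $v_i=1$ otherwise. Recall that $g_i$ commutes with $D_n$. So the group $\la z^{a_i},c^{v_i}\ra$ contains $c$ and, if selected, $P_i^{g_i}$.

Let $d=c^{v_1v_2}$ and $M'=\la z^{mn},d\ra$. As $z^{a_1}$ commutes with $v_2$, the group $M'$ contains $\la z^{a_1},c^{v_1}\ra^{v_2}$, hence $c^{v_2}$. So it contains $\la z^{a_2},c^{v_2}\ra$, hence $v_2$, and hence $\la z^{a_1},c^{v_1}\ra$. Thus $M'$ contains $c$ and the selected groups $P_i^{g_i}$.

Finally let $r=z^n\xi$, with $\xi=x^{g_0}$ if this is selected and $\xi=1$ otherwise. Then $r^m=z^{mn}$ and $rr^c=\xi^2$, so $\la r,d\ra=M$. Since $v_1,v_2\in M$ and $\xi$ has odd order, (T2) holds.
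\end{proof}

\begin{lemma}\label{l:glue}
Let $q=q_j$ be a letter and let $R,S$ be subgroups of $G_j$. Then $R^q\cap G_j=R\cap M_q^0$. If moreover $S\cap M_q=R\cap M_q^0=:C$, then $\la R^q,S\ra\cong R*_CS$ and $\la R^q,S\ra\cap G_j=S$.
\end{lemma}

\begin{proof}
Let $r\in R\setminus M_q^0$. Either $r\notin M_q$, and $q^{-1}rq$ is a reduced word of the amalgam $G_{j+1}$, or $\chi(r)=-1$, and $r^q=rq^2$ is a single syllable outside $G_j$. Elements of $S\setminus C$ lie outside $M_q$. So an alternating product of such elements $r^q$ and of elements of $S\setminus C$ is reduced. It lies outside $G_j$ as soon as some $r^q$ occurs.
\end{proof}

\subsection{Marking subgroups}
The group $G_1=G_0*_D(\la x\ra\rtimes D)$ contains
\[ F_n=(P_1*\la x\ra)\rtimes D_n\qquad\text{and}\qquad F_n'=(P_2*\la x\ra)\rtimes D_n.\]
Each has a \emph{standard character}, with kernel $F_{2n}$, respectively $F_{2n}'$. The elements $\lambda_i=\lambda^{x^i}$, $i\in\bZ/m$, form a basis of a free subgroup $\Phi$ of $P_1*\la x\ra$. They commute with $z^2$ and are inverted by $c$. Put
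\[ L=(\la z^2\ra\times\Phi)\rtimes\la c\ra.\]
For an element $z^a\varphi c^\epsilon$ of $L$, let $a_i$ denote the exponent sum of $\lambda_i$ in $\varphi\in\Phi$. Since $\lambda\in P_1$ and $z\lambda\in P_2$, we have
\begin{equation}\label{eq:level}
z^a\varphi c^\epsilon\in F_n\iff n\mid a,\qquad z^a\varphi c^\epsilon\in F_n'\iff n\mid a-\textstyle\sum_ia_i.
\end{equation}

\begin{definition}
A letter $q\neq x$ of scale $n$ \emph{marks} a $c$-invariant subgroup $H\subset\Phi$ if $M_q\cap G_1=HD_n$ and $H\subset M_q^0$.
\end{definition}

\begin{lemma}\label{l:clean}
If the last letter $q\ne x$ of a tower satisfies $M_q^0\cap G_1\subset L$, then one can add a letter marking $M_q^0\cap\Phi$.
\end{lemma}

\begin{proof}
Let $n$ be the next scale. Apply Lemma \ref{l:fold} to $F_n^q$ with its standard character. By Lemma \ref{l:glue} and \eqref{eq:level}, we have $F_n^q\cap G_1=F_n\cap M_q^0=(M_q^0\cap\Phi)D_n$.
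\end{proof}

We now prepare to enlarge a marked subgroup. Suppose that $q$ marks $H$, and that $a_i$ vanishes on $H$ for some $i$. Add a letter $u$, of scale $n$ say, with $M_u=(P_1\rtimes D_n)^{x^i}$ and the standard character. For a later scale $\omega$ put
\begin{equation}\label{eq:data}
\kappa=z^{2n}\lambda_i^{2n},\qquad S=\la H,\kappa,D_\omega\ra,\qquad T=(P_2\rtimes D_\omega)^{x^i}.
\end{equation}
All elements of $S$ satisfy $2n\mid a_i$ and $a\equiv a_i\pmod\omega$. We claim that
\begin{equation}\label{eq:edges}
S\cap M_q=F_\omega\cap M_q^0=HD_\omega,\qquad S\cap M_u=T\cap M_u^0=\la\kappa,D_\omega\ra.
\end{equation}
The first pair of equalities holds because $a_i=0$ on $M_q\cap G_1$. For $S\cap M_u$, use the same two congruences and $\Phi\cap P_1^{x^i}=\la\lambda_i\ra$. For $T\cap M_u^0$, use \eqref{eq:level} and the fact that the two factors of $G_0$ meet in $\la\lambda,D\ra$.

The formula $(-1)^{(a-a_i)/\omega}$ defines a character of $S$. On the two subgroups in \eqref{eq:edges} it agrees with the standard characters of $F_\omega$ and of $T\subset F'_\omega$ respectively.

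\begin{lemma}\label{l:add}
Let $q$ mark $H$, and let $a_i$ vanish on $H$. By adding three letters one can mark a subgroup $H'$ such that $\la H,\lambda_i^{n'}\ra\subset H'\subset\la H,\lambda_i\ra$, where $n'$ is the scale of the last letter.
\end{lemma}

\begin{proof}
Add $u$ as above, and let $\omega$ be the next scale. The group $M=\la F_\omega^q,T^u\ra$ contains $S$. Using \eqref{eq:edges}, apply Lemma \ref{l:glue} first to $q$ and then to $u$. We find that $M$ is the amalgam of $F_\omega$, $S$ and $T$ along the subgroups \eqref{eq:edges}, and that $M\cap G_1=S$. The three characters glue, so Lemma \ref{l:fold} provides a second letter with group $M$. The kernel of its character contains $H$ and $\lambda_i^{2\omega}$, and meets $\Phi$ inside $\la H,\lambda_i\ra$. Lemma \ref{l:clean} provides the third letter.
\end{proof}

\subsection{The word problem}
Call a word in $A,B$ \emph{balanced} if both of its exponent sums are zero. Write $\bar w=w(A^{-1},B^{-1})$.

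\begin{lemma}\label{l:gamma}
There are finitely many balanced words $w_j$ such that no algorithm decides the triviality of balanced words in
\[ \Gamma=\la A,B\mid A^3=B^3=1,\ w_j=\bar w_j\ra.\]
\end{lemma}

\begin{proof}
Take a finitely presented group $\Gamma_0$ with unsolvable word problem, and embed it in a countable non-abelian simple group $\Sigma$ \cite{LS}. Let $\Xi$ be the extension of $\la A\ra*\la B\ra=\bZ/3*\bZ/3$ by an involution inverting $A$ and $B$. It has a non-abelian free subgroup of finite index, so every countable group embeds in a quotient of $\Xi$ \cite{Ne}. Embed $\Sigma$ in such a quotient $\bar\Xi$. As $\Sigma$ is perfect, the generators of $\Gamma_0$ are represented by balanced words.

Rewrite each relator of $\Gamma_0$ as a word $s$ in $A,B$, and let the $w_j$ be all the words $s$, $s^A$, $s^B$. Then $\Gamma$ maps to $\bar\Xi$. In $\Gamma$ each $s$ commutes with $A^2$ and $B^2$, so it is central. Since $\Sigma$ has trivial centre, a word $v$ in the generators of $\Gamma_0$ is trivial in $\Gamma_0$ exactly when $[v,A]=[v,B]=1$ in $\Gamma$.
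\end{proof}

\begin{proposition}\label{p:word}
There is a $2$-knot group $G$, and a computable map from balanced words $v$ to commutators $g_v\in G$, such that $g_v=1$ if $v=1$ in $\Gamma$, and $g_v$ has infinite order otherwise.
\end{proposition}

\begin{proof}
Adding trivial words, list the words of Lemma \ref{l:gamma} as $w_0,\dots,w_{k-1}$, with $w_0=w_1=1$ and $k$ a power of $3$. Take $m=3k$, and put $\nu=2N^{6m+1}$ and $\Lambda_i=\lambda_i^\nu$. Define in $\Phi$
\[ h=\prod_{l=0}^{k-1}w_l\big(\Lambda_{1-3l}^{N/3},\,\Lambda_{-3l}^{N^2/3}\big),\qquad h_j=h^{x^{3j}},\qquad \rho_j=c\,c^{\,h_j^{-1}h}\quad(0\le j<k).\]
All exponent sums of these elements vanish. In $h_j$ the generator $\lambda_0$ occurs only in the factor $l=j$, which is $w_j(\Lambda_1^{N/3},\Lambda_0^{N^2/3})$. The other factors become trivial once the $\Lambda_i$ with $i\neq0$ are identified with one another.

\smallskip\noindent\emph{Step 1: marking the relators.}
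After $x$, add the letter with group $D_N$. It marks the trivial subgroup. Apply Lemma \ref{l:add} once for each $i\in\bZ/m$. We obtain a letter $q'$ marking a subgroup which contains all the $\Lambda_i$.

Let $n$ be the next scale, and put $r=z^n(x^3)^h\in F_n$. Add the letter with data $(r^{q'},c)$; the standard character gives (T2). By Lemma \ref{l:glue}, its group meets $G_1$ in $\la r,c\ra\cap M_{q'}^0\subset L$. Now $\la r,c\ra\cap L$ is the kernel of the projection of $\la r,c\ra\subset L\rtimes\la x\ra$ to $\la x\ra$. So it is generated by $r^k=z^{nk}$ and by the elements $c^{r^j}=cz^{2nj}\rho_j$. Lemma \ref{l:clean} therefore marks a subgroup of $\la\rho_0,\dots,\rho_{k-1}\ra$ which contains all the $\rho_j\rho_1^{-j}$.

Apply Lemma \ref{l:add} once for each $i\ne0$. We obtain a letter $q$ marking a subgroup $H$ with
\begin{equation}\label{eq:H}
\la\rho_j\rho_1^{-j},\ \Lambda_i:\ i\ne0\ra\ \subset\ H\ \subset\ \la\rho_j,\ \lambda_i:\ i\ne0\ra,
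\end{equation}
where $j$ runs from $0$ to $k-1$. We have used $6m+1$ letters, so the next scale is $\nu/2$.

\smallskip\noindent\emph{Step 2: the last letters.}
Add the letter $u$ described before \eqref{eq:data}, for $i=0$. Then add letters $b$ and $b'$ with groups $F'_{N\nu/2}$ and $F_{N^2\nu/2}$ and their standard characters. Let $\omega=N^3\nu/2$ be the next scale. Define $\kappa=z^\nu\Lambda_0$, $S$ and $T$ by \eqref{eq:data}. By \eqref{eq:level},
\begin{equation}\label{eq:b}
S\cap M_b^0=S\cap\Big\{N\nu\ \Big|\ \sum_{i\ne0}a_i\Big\},\qquad S\cap M_{b'}^0=S\cap\{N^2\nu\mid a_0\}.
\end{equation}
The group of the final letter will be
\[ M=\la F_\omega^{qb},\,T^{ub'}\ra.\]

\smallskip\noindent\emph{Step 3: an upper bound for $M$.}
Let $\Pi\supset\Gamma$ be the amalgam obtained by adjoining roots $\alpha^{N\nu/3}=A$ and $\beta^{N^2\nu/3}=B$. Its abelianisation is $\la\alpha\ra\times\la\beta\ra=\bZ/N\nu\times\bZ/N^2\nu$. Let $c$ act on $\Pi$ by inverting $\alpha$ and $\beta$. Define $\pi:L\to\Pi\rtimes\la c\ra$ by
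\[ z^2\mapsto1,\qquad c\mapsto c,\qquad\lambda_0\mapsto\beta,\qquad\lambda_i\mapsto\alpha\quad(i\ne0).\]
Then $\pi(h_j)=w_j$ and $\pi(\rho_j)=\bar w_jw_j^{-1}=1$.

Let $S_\alpha$, $S_\beta$ and $S_0$ be the preimages in $S$ of $\la\alpha,c\ra$, $\la\beta,c\ra$ and $\la c\ra$. We have $H\subset S_\alpha$ by \eqref{eq:H}, and $\kappa\in S_\beta$. By \eqref{eq:b},
\[ S_\alpha\cap M_b^0=S_0=S_\beta\cap M_{b'}^0.\]
By \eqref{eq:edges} and Lemma \ref{l:glue}, the groups $R=\la F_\omega^q,S_\alpha\ra$ and $R'=\la T^u,S_\beta\ra$ are amalgams which meet $G_1$ in $S_\alpha$ and $S_\beta$. Hence $R^b\cap G_1=S_0$, and $R^b\cap M_{b'}=S_0=R'\cap M_{b'}^0$. Applying Lemma \ref{l:glue} to $b'$, we see that $\la R^b,(R')^{b'}\ra\cong R*_{S_0}R'$ and that this group meets $G_1$ in $S_0$.

This group contains $M$, so $M\cap G_1\subset S_0$. The characters of $F_\omega$, $S$ and $T$ glue to a character of it. By Lemma \ref{l:fold} we may add a final letter $t$ with $M_t=M$.

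\smallskip\noindent\emph{Step 4: a lower bound for $M$.}
Let $S^+=\la H,\kappa\ra$ and $\Delta=S^+\cap M_b^0\cap M_{b'}^0$. By \eqref{eq:b}, $\Delta$ is normal in $S^+$. It is centralised by $b$ and $b'$. So the subgroup $H^b$ and the element $\kappa^{b'}$ of $M$ act on $\Delta$ as $H$ and $\kappa$ do. Consequently $M\cap\Delta$ is normal in $S^+$.

This normal subgroup contains $H\cap\Delta$ and $\kappa^{N^2}$. By \eqref{eq:H} it thus contains $\Lambda_1^N$, all $\Lambda_i\Lambda_1^{-1}$ with $i\ne0$, and all $\rho_j\rho_1^{-j}$. Put $A'=\Lambda_1^{N/3}$ and $B'=\kappa^{N^2/3}$. In a balanced word we may replace $\Lambda_0$ by $\kappa$. So modulo $M\cap\Delta$ we have $h_j\equiv w_j(A',B')$ and $h_j^c\equiv\bar w_j(A',B')$. It follows that $\rho_1\equiv1$, hence $\rho_j\equiv1$ for all $j$. Therefore $A',B'$ satisfy the relations of $\Gamma$ modulo $M\cap\Delta$.

\smallskip
Now let $v$ be balanced. The element $v(A',B')$ lies in $\Phi$ and has zero exponent sums. If $v=1$ in $\Gamma$, this element lies in $M$ by Step 4, and the character is trivial on it. If $v\ne1$, it lies outside $M$ by Step 3, because its image under $\pi$ is $v$. So $g_v=[v(A',B'),t]$ is trivial in the first case. In the second case it is cyclically reduced of length $4$ in the last amalgam, so it has infinite order. Proposition \ref{p:tower} completes the proof.
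\end{proof}

\begin{proof}[Proof of Proposition \ref{p:unknot}]
Let $K'$ be a knot with the group $G$ of Proposition \ref{p:word} and with meridian $\mu'$. Let $K$ be an unknot with meridian $\mu$. Apply Lemma \ref{l:equation} to the equation $\mu'=g_v^{-1}\mu g_v\mu^{-1}$. We obtain a knot $K_v$ with group
\[ \la G,\mu\mid\mu g_v\mu^{-1}=g_v\mu'\ra.\]
If $v\ne1$ in $\Gamma$, then $g_v$ has infinite order, and so has $g_v\mu'$, which generates $H_1(G)$. The group is then an HNN extension of $G$, and is not cyclic. If $v=1$, the circles $\gamma'$ and $\gamma$ of Lemma \ref{l:equation} are isotopic already in $W\setminus K$. Then $K$ bounds a $3$-ball disjoint from $\gamma'$, so $K_v$ is unknotted.

These conclusions hold for any framing of $\gamma'$ for which the surgery gives $S^4$, and at least one of the two framings does. The pair $(W,K)$ is fixed. From $v$ we compute an embedded polygonal circle $\gamma'$ and triangulate both surgeries. We search in parallel for a PL homeomorphism of either with $S^4$, and output the exterior of $K$ in the first one found. By Lemma \ref{l:gamma}, no algorithm separates the two cases.
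\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Apply Theorem \ref{t:knot} to the knots $K_v$. We get a computable family of polynomials $f_v$ in five variables. Put
\[ F_v(x_1,\dots,x_n)=\big(f_v(x_1,\dots,x_5),\,x_{n-p+2},\dots,x_n\big).\]
The fibres of $F_v$ are the products of those of $f_v$ with $\bR^{n-p-4}$. So $0$ is interior to $\im F_v\setminus\overline{F_v(\Sing F_v)}$, and the promises on homology and on vanishing hold by Theorem \ref{t:knot}(a).

If $K_v$ is unknotted, then $F_v$ is C$^\infty$ trivial near $0$. Otherwise $F_v$ has fibres of different homotopy types over every neighbourhood of $0$, so it is not even a Serre fibration there. An algorithm for any of the three notions of triviality would therefore contradict Proposition \ref{p:unknot}. \qed

\begin{corollary}\label{c:sharp}
Suppose that to each $f\in\bZ[x_1,\dots,x_5]$ one assigns a set $A(f)\supset B(f)$, in such a way that the condition $0\in A(f)$ is decidable. Then there are infinitely many $f$ for which $0$ is a regular value lying in $A(f)\setminus B(f)$.
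\end{corollary}

\begin{proof}
Otherwise the test $0\in A(f)$, corrected on a finite list of polynomials, would decide whether the regular value $0$ lies in $B(f)$.
\end{proof}

\end{document}
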